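\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{sort&compress}
\newcommand{\tO}{\tau_{\rm o}}
\newcommand{\tT}{\tau_{\rm tr}}
\newcommand{\lc}{\lambda_{\rm c}}

\begin{document}
\begin{frontmatter}

\title{Exact Fluctuations and a Sharp Synchronization Threshold
for Networks with Competing Time Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the steady state of noisy linear coordination problems in
which local delays compete with transmission delays. For two nodes we
obtain the scaling function of the fluctuations as an explicit series,
valid for every ratio of the delays, rational or not. The series proves
that the optimal coupling is unique, shows that local delay is at least
twice as costly as transmission delay, and corrects the known
asymptotics for long transmission times. For networks with uniform
delays and node strengths, the exact width is a sum of Laplacian
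resolvents whose weights do not depend on the topology. We also prove
that every connected undirected network with heterogeneous delays is
synchronizable if each node respects the two-node threshold, and that
this bound cannot be raised.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Units that coordinate over a network act on outdated information. A
node needs time to execute a correction, and the state of a neighbor
needs time to reach it. In a noisy environment these lags determine
whether the group stays together, and how closely
\cite{Saber,HuntPRL}. For a single delay the problem is solved. The
variance of each Laplacian mode is known in closed form
\cite{Kuchler,HSK}, and the resulting width is a convex function of the
couplings \cite{Ghaedsharaf}.

Hunt, Korniss, and Szymanski \cite{HKS} studied the competition between
local and transmission delays for a pair of nodes and found the phase
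boundary exactly. For the fluctuations they gave a formal double sum
over complex characteristic roots and, following Hod \cite{Hod}, an
interpolation between its two singular limits. The existence of a
single optimal coupling was inferred from this interpolation and from
simulations. In their later work on networks \cite{HSK}, phase
boundaries with both delays were computed numerically, and exact widths
were found in cases where one delay vanishes. In control theory such
variances are obtained from the delay Lyapunov equation, which reduces
to finitely many ordinary differential equations for commensurate
delays \cite{Kharitonov,Jarlebring} and is otherwise treated
numerically \cite{Michiels,Provoost}.

For heterogeneous networks, the known node-by-node stability conditions
bound the product of node strength and local delay by $\pi/4$ when
transmission is instantaneous, and by $1/2$ when transmission delays
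are arbitrary \cite{Saber,Tian,Lestas}. Related robust conditions are
given in Ref.~\cite{Munz}, and nonlinear couplings with two small
delays were recently treated in Ref.~\cite{Continelli}.

In this Letter we replace the interpolation of Ref.~\cite{HKS} by an
exact formula, Eq.~(\ref{exact}), which to our knowledge is the first
one for incommensurate delays. We extend it to networks,
Eqs.~(\ref{general}) and (\ref{width}). We also prove that the two-node
phase boundary is the sharp node-by-node bound for all undirected
networks, Eq.~(\ref{local}). This bound contains the constants $\pi/4$
and $1/2$ as limits and covers every transmission time in between.

Our tool for the fluctuations is a classical sampling identity of de
Branges and Clark \cite{deBranges,Clark}. The idea of evaluating a
variance at the zeros of an auxiliary function also appears in the work
of Walton and Marshall on delay systems \cite{Walton}. The new step is
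to choose a free parameter in the identity so that the sampling
frequencies become independent of the coupling, or of the topology.

\section{A Network Model with Heterogeneous Delays}
\label{sec:model}

We consider $N\ge2$ nodes obeying \cite{HSK}
\begin{equation}
\partial_t h_j(t)=-\sum_l C_{jl}\left[h_j(t-\tau^{\rm o}_j)
-h_l(t-\tau^{\rm o}_j-\tau^{\rm tr}_{jl})\right]+\eta_j(t),
\label{model}
\end{equation}
with zero initial history and white noise of covariance
$2D\delta_{jl}\delta(t-t')$. The couplings $C_{jl}=C_{lj}\ge0$, with
$C_{jj}=0$, form a connected network with node strengths
$\sigma_j=\sum_lC_{jl}$ and Laplacian $\Gamma$. The local delays
$\tau^{\rm o}_j$ are positive. The transmission delays
$\tau^{\rm tr}_{jl}\ge0$ may differ in the two directions of a link.
The width is $w^2=N^{-1}\sum_j(h_j-\bar h)^2$, where $\bar h$ is the
mean of the $h_j$, and the network is synchronizable if
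$\langle w^2(\infty)\rangle<\infty$.

The characteristic matrix is
\begin{equation}
M_{jl}(s)=\left(s+\sigma_je^{-s\tau^{\rm o}_j}\right)\delta_{jl}
-C_{jl}e^{-s(\tau^{\rm o}_j+\tau^{\rm tr}_{jl})}.
\end{equation}
Let $\mathbf 1$ be the vector of ones and
$P=I-\mathbf 1\mathbf 1^\top/N$. The adjugate of $M(0)=\Gamma$ is
$\kappa\mathbf 1\mathbf 1^\top$ with $\kappa>0$, by the matrix-tree
theorem. Hence $P\,{\rm adj}\,M(s)/s$ and $G(s)=\det M(s)/s$ are
entire, and
\begin{equation}
G(0)=\kappa\,\mathbf 1^\top M'(0)\mathbf 1
=\kappa\Big(N+\sum_{j,l}C_{jl}\tau^{\rm tr}_{jl}\Big)>0 .
\label{G0}
\end{equation}
We call an entire function \emph{stable} if it has no zeros with
${\rm Re}\,s\ge0$. If $G$ is stable, $PM^{-1}$ has no poles there, and
its inverse Laplace transform decays exponentially \cite{Hale}.
Plancherel's theorem then gives
\begin{equation}
\langle w^2(\infty)\rangle=\frac{2D}{N}\int_{-\infty}^{\infty}
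\frac{d\omega}{2\pi}\,\big\|PM(i\omega)^{-1}\big\|^2 ,
\label{integral}
\end{equation}
with the Frobenius norm. For a decoupled scalar mode, stability of its
characteristic function is also necessary for a finite variance, since
the Laplace transform of a square-integrable response has no poles with
${\rm Re}\,s\ge0$.

For two nodes with coupling $\lambda$ and delays $\tO$, $\tT$, write
\[
\tau=\tO+\tT,\qquad T=2\tO+\tT .
\]
The difference $u=h_2-h_1$ obeys
\begin{equation}
\partial_tu(t)=-\lambda u(t-\tO)-\lambda u(t-\tau)+\xi(t),
\label{two}
\end{equation}
where $\xi$ has covariance $4D\delta(t-t')$. The threshold found in
Ref.~\cite{HKS} can be written as
\begin{equation}
\lc(\tO,\tT)=\frac{\pi}{2T\sin(\pi\tO/T)} .
\label{lc}
\end{equation}

The same function controls every network. \emph{Let $\bar\tau$ be the
largest transmission delay on any link. If
\begin{equation}
\sigma_j<\lc(\tau^{\rm o}_j,\bar\tau)\qquad\text{for all } j,
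\label{local}
\end{equation}
then $G$ is stable and the network is synchronizable.} The proof is in
\ref{app:threshold}.

No value of $\lc$ in this condition can be increased. Indeed, in any
bipartite network with uniform strength $\sigma$ and uniform delays,
the staggered mode has the dynamics of Eq.~(\ref{two}) with
$\lambda=\sigma$, and its variance diverges for $\sigma\ge\lc$. The
permitted product $\lc\tO$ equals $\pi\epsilon/(2\sin\pi\epsilon)$ with
$\epsilon=\tO/T$. It decreases from $\pi/4$ to $1/2$ as the
transmission delay grows from zero to infinity.

\section{Exact Scaling in the Steady State}

We first state the sampling identity in the form that we need. Let $g$
and $p$ be entire functions, real on the real axis, with $g$ stable.
Suppose that, for an integer $n\ge1$ and constants $K,L\ge0$,
\begin{equation}
|g(s)|+(1+|s|)\,|p(s)|\le K(1+|s|)^n\max\{1,e^{-L\,{\rm Re}\,s}\}
\label{growth}
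\end{equation}
for all $s$, and that $g(s)/s^n\to1$ as $|s|\to\infty$ in
${\rm Re}\,s\ge0$. Choose any $m>L/2$ and write
\[
e^{im\omega}g(i\omega)=R(\omega)+iS(\omega)
=|g(i\omega)|\,e^{i\phi(\omega)},
\]
with $R,S$ real, $\phi$ continuous, and $\phi(0)=0$. Then
$\phi'\ge m-L/2>0$. The real zeros of $S$ are therefore the points
$\omega_k$ with $\phi(\omega_k)=k\pi$, $k\in\mathbb Z$, and
\begin{equation}
\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}
\left|\frac{p(i\omega)}{g(i\omega)}\right|^2
=\frac12\sum_{k\in\mathbb Z}
\frac{|p(i\omega_k)/g(i\omega_k)|^2}{\phi'(\omega_k)}
=\frac12\sum_{k\in\mathbb Z}
\frac{|p(i\omega_k)|^2}{R(\omega_k)S'(\omega_k)} .
\label{sampling}
\end{equation}
Both $R(\omega_k)$ and $S'(\omega_k)$ have the sign $(-1)^k$. For $p=1$
one may also insert $\cos\omega t$ in the integral and $\cos\omega_kt$
in the sums, provided $|t|\le2m$. \ref{app:sampling} gives a short
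proof.

For any network with stable $G$, take $g=G$, $n=N-1$, and
$L=\sum_j\max_l(\tau^{\rm o}_j+\tau^{\rm tr}_{jl})$, and let $p$ run
over the entries of $P\,{\rm adj}\,M(s)/s$. Equation~(\ref{integral})
becomes
\begin{equation}
\langle w^2(\infty)\rangle=\frac DN\sum_{k\in\mathbb Z}
\frac{\|PM(i\omega_k)^{-1}\|^2}{\phi'(\omega_k)} ,
\label{general}
\end{equation}
where the $k=0$ term is defined by continuity. The double sum over
complex roots is thus replaced by one sum of nonnegative terms over the
solutions of a monotone real equation.

For two nodes these solutions can be made explicit. Here
$g(s)=s+\lambda e^{-s\tO}+\lambda e^{-s\tau}$, which is a factor of $G$
and so is stable for $0<\lambda<\lc$. We have $L=\tau$, and we choose
$m=T/2$, the mean of the two lags. The coupling then drops out of $S$:
\[
S=\omega\cos\frac{\omega T}{2},\qquad
R=2\lambda\cos\frac{\omega\tT}{2}-\omega\sin\frac{\omega T}{2}.
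\]
The zeros of $S$ are $0$ and $\pm\nu_k$, where
\[
\nu_k=(2k+1)\pi/T,\qquad k\ge0 .
\]
At the origin $RS'=2\lambda$. Since
$\cos(\nu_k\tT/2)=(-1)^k\sin\nu_k\tO$, at $\pm\nu_k$ we have
$RS'=(T/2)\,\nu_k(\nu_k-2\lambda\sin\nu_k\tO)$. Multiplying
Eq.~(\ref{sampling}) by the noise strength $4D$, we obtain, for all
$0<\lambda<\lc$,
\begin{equation}
\boxed{\;\langle u^2(\infty)\rangle=\frac D\lambda+\frac{8D}{T}
\sum_{k=0}^\infty\frac{1}{\nu_k(\nu_k-2\lambda\sin\nu_k\tO)}\;}
\label{exact}
\end{equation}
Positivity of $RS'$ at $\nu_0$ also confirms that $g$ cannot be stable
for $\lambda\ge\lc$.

Inserting $\cos\nu_kt$ in the numerators gives the stationary
covariance $c(t)$ for $|t|\le T$. This provides a direct check. For
$0<t<\tau$, substitution yields
\[
c'(t)+\lambda c(t-\tO)+\lambda c(t-\tau)
=2D-\frac{8D}{T}\sum_{k\ge0}\frac{\sin\nu_kt}{\nu_k}=0 ,
\]
as Eq.~(\ref{two}) requires.

In the variables $\gamma=\tO/\tau$ and $\Lambda=\lambda\tau$ of
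Ref.~\cite{HKS}, the scaling function
$f=\langle u^2(\infty)\rangle/(D\tau)$ is
\begin{equation}
f(\gamma,\Lambda)=\frac1\Lambda+\frac{8}{1+\gamma}\sum_{k=0}^\infty
\frac{1}{y_k(y_k-2\Lambda\sin\gamma y_k)},\qquad
y_k=\frac{(2k+1)\pi}{1+\gamma}.
\label{scaling}
\end{equation}
The interpolation of Ref.~\cite{HKS} is precisely what results from
keeping the $k=0$ term and setting $\Lambda=0$ in the terms with
$k\ge1$.

Each term of Eq.~(\ref{scaling}) is the reciprocal of a positive affine
function of $\Lambda$. Hence $f$ is strictly convex, and it diverges at
both ends of the synchronizable interval. \emph{For every
$0<\gamma\le1$ the fluctuations therefore have exactly one minimum as a
function of the coupling.}

When $\tO/T$ is a fraction with denominator $q$, the series can be
summed. The numbers $\beta_k=2\lambda\sin\nu_k\tO$ then have period $q$
in $k$. We extend the sum to $k\in\mathbb Z$ by symmetry and apply the
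partial-fraction expansion of the cotangent to each residue class,
which gives
\begin{equation}
\langle u^2(\infty)\rangle=\frac D\lambda+\frac{2D}{q}\sum_{k=0}^{q-1}
\frac1{\beta_k}\left[\cot\frac{(\nu_k-\beta_k)T}{2q}
-\cot\frac{\nu_kT}{2q}\right].
\end{equation}
Terms with $\beta_k=0$ are understood as limits. For $\gamma=1$ we
recover the known result $f=\Lambda^{-1}\cot(\pi/4-\Lambda)$
\cite{Kuchler}. For $\gamma=1/2$, the main example simulated in
Ref.~\cite{HKS}, we find
\begin{equation}
f=\frac{4}{3\sqrt3\,\Lambda}
\cot\left(\frac\pi6-\frac{\sqrt3\,\Lambda}{4}\right)
-\frac{1}{3\Lambda}+\frac16 .
\end{equation}

\section{Exact Width of Networks with Uniform Node Strength}

Now let all nodes have strength $\sigma$ and local delay $\tO$, and let
all links have transmission delay $\tT$. The topology and the
individual weights are otherwise arbitrary. Equation~(\ref{model})
decouples in an orthonormal eigenbasis of $\Gamma$. A mode with
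eigenvalue $\mu$ has noise strength $2D$ and characteristic function
\begin{equation}
g_\mu(s)=s+\sigma e^{-s\tO}+(\mu-\sigma)e^{-s\tau}.
\label{mode}
\end{equation}
This time we choose $m=\tau$, which removes $\mu$ from $S$:
\begin{equation}
\begin{gathered}
S(\omega)=\omega\cos\omega\tau+\sigma\sin\omega\tT,\qquad
R(\omega)=\mu-r(\omega),\\
r(\omega)=\omega\sin\omega\tau+\sigma(1-\cos\omega\tT).
\end{gathered}
\end{equation}
Let $0=\omega_0<\omega_1<\cdots$ be the nonnegative zeros of $S$, and
put $r_k=r(\omega_k)$. Then $r_0=0$ and $S'(0)=1+\sigma\tT$. Taking the
modulus of $g_\sigma(i\omega_k)$ gives
\begin{equation}
(r_k-\sigma)^2=\sigma^2+\omega_k(\omega_k-2\sigma\sin\omega_k\tO),
\label{rk}
\end{equation}
so $|r_k|\to\infty$.

Suppose that $g_\mu$ is stable for at least one real $\mu$, since
otherwise no such network is synchronizable. This holds whenever
$\sigma\tO<\pi/2$, because $g_\sigma=s+\sigma e^{-s\tO}$ is stable
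exactly in that range \cite{Kuchler}. Then $g_\mu$ is stable if and
only if
\begin{equation}
\max_{k\ {\rm even}}r_k<\mu<\min_{k\ {\rm odd}}r_k .
\label{window}
\end{equation}
Necessity is the sign condition $(-1)^kR(\omega_k)>0$, familiar from
Pontryagin's criterion \cite{Bellman}. For sufficiency, note that on
this interval $R$ and $S$ have no common real zero, so no root lies on
the imaginary axis. Roots in the right half-plane satisfy
$|s|\le\sigma+|\mu-\sigma|$. Their number is therefore constant on the
interval, and it is zero at the assumed stable value. The modes of the
degree-normalized networks of Ref.~\cite{HSK} also obey
Eq.~(\ref{mode}). Equation~(\ref{window}) thus explains the numerical
observation made there that only the extreme eigenvalues limit
synchronizability.

If all nonzero Laplacian eigenvalues $\mu_1,\dots,\mu_{N-1}$ lie in the
interval (\ref{window}), Eq.~(\ref{sampling}) gives
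\begin{equation}
\boxed{\;\langle w^2(\infty)\rangle=\frac DN\sum_{\alpha=1}^{N-1}
\left[\frac{1}{(1+\sigma\tT)\,\mu_\alpha}
+\sum_{k=1}^\infty\frac{2}{S'(\omega_k)\,(\mu_\alpha-r_k)}\right]\;}
\label{width}
\end{equation}
Every term is positive. The network enters only through the traces of
the resolvents $(\Gamma-r_k)^{-1}$ on the nonuniform modes, while $r_k$
and $S'(\omega_k)$ depend only on $\sigma$, $\tO$, and $\tT$.

The bracket in Eq.~(\ref{width}) is strictly convex in $\mu_\alpha$,
and the trace of a convex function is convex on symmetric matrices. At
fixed $N$ and $\sigma$, the synchronizable couplings therefore form a
convex set on which the width is convex. The mean of the $\mu_\alpha$
is always $N\sigma/(N-1)$, so by Jensen's inequality the complete graph
with equal weights is the unique minimizer whenever this set is not
empty. This extends the single-delay convexity result of
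Ref.~\cite{Ghaedsharaf} to competing delays.

\section{Discussion and Summary}

The exact formulas let us compare the two delays quantitatively. For
two nodes, \ref{app:delays} shows that throughout the synchronizable
regime
\begin{equation}
\frac{\partial\langle u^2(\infty)\rangle}{\partial\tO}\ \ge\
2\,\frac{\partial\langle u^2(\infty)\rangle}{\partial\tT}\ \ge\ 2D .
\label{dominance}
\end{equation}
Both delays always increase the fluctuations, and a unit of local delay
costs at least as much as two units of transmission delay.

Next let $\tT\to\infty$ at fixed $x=2\lambda\tO$. The $k$th term of the
sum in Eq.~(\ref{exact}) contributes
$8DT/[\pi^2(2k+1)^2(1-x\sin z_k/z_k)]$, where $z_k=\nu_k\tO\to0$.
Dominated convergence gives
\begin{equation}
\langle u^2(\infty)\rangle\simeq\frac{D\tT}{1-2\lambda\tO}\quad(x<1),
\qquad
\langle u^2(\infty)\rangle\simeq\frac{D\tT^3}{2\tO^2}\quad(x=1).
\label{long}
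\end{equation}
For $x=1$ we used that $1-\sin z/z\simeq z^2/6$ for small $z$ and is
bounded below by a positive multiple of $\min(z^2,1)$. The
interpolation of Ref.~\cite{HKS} predicts the slope
$1+(8/\pi^2)\,x/(1-x)$, in units of $D$, whereas the exact slope is
$1+x/(1-x)$. The difference arises because every term of the series
becomes singular at $x=1$ in this limit. The optimal coupling is
affected as well. \ref{app:delays} gives, for all delays,
\begin{equation}
\frac{1}{2\tO+\sqrt{2\tO T}}\le\lambda_{\min}\le\frac{1}{\sqrt{2\tO\tau}} .
\label{optimum}
\end{equation}
Hence $\lambda_{\min}\simeq1/\sqrt{2\tO\tT}$ for $\tT\gg\tO$, which
replaces the estimate $\pi/(4\sqrt{\tO\tT})$ of Ref.~\cite{HKS}.

In large networks transmission delay can have the opposite effect. Let
$\sigma\tO\le1/2$. By Eq.~(\ref{rk}), $|r_k-\sigma|>\sigma$ for all
$k\ge1$. Since $|r_k|\to\infty$, the ratio $|\mu-r_k|/|\sigma-r_k|$ is
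bounded away from zero, uniformly in $k\ge1$ and $0\le\mu\le2\sigma$.
This range contains every Laplacian eigenvalue. The sum over $k$ in
Eq.~(\ref{width}) is therefore at most a constant times its value at
$\mu=\sigma$, and
\begin{equation}
\langle w^2(\infty)\rangle
=\frac{\langle w^2(\infty)\rangle_0}{1+\sigma\tT}+{\cal O}(1).
\end{equation}
Here $\langle w^2(\infty)\rangle_0$ is the width without delays, and
the remainder has a bound that does not depend on the size or topology
of the network. Whenever the undelayed width diverges with $N$,
transmission delay \emph{reduces} it asymptotically by the factor
$1+\sigma\tT$. An example is the uniform ring, for which
$\langle w^2(\infty)\rangle_0=D(N^2-1)/(6\sigma N)$.

In summary, the two-node model is exactly solvable for every ratio of
its delays, and its threshold is the sharp node-by-node bound for
undirected networks. Networks with uniform strengths and delays reduce
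to Laplacian resolvents at fixed points $r_k$. For a given
heterogeneous network, Eq.~(\ref{local}) is sufficient but need not be
necessary, and the frequencies in Eq.~(\ref{general}) are defined only
implicitly. Directed and nonlinear couplings are not covered by our
results.

\appendix

\section{The Threshold for Heterogeneous Networks}
\label{app:threshold}

We follow the frequency-domain strategy of
Refs.~\cite{Vinnicombe,Lestas,Munz}, separating the node dynamics from
the interconnection. To reach the exact threshold we combine two
quadratic constraints with a frequency-dependent weight.

Multiply all delays by $\chi\in[0,1]$. For $\chi>0$ this multiplies
$\lc$ by $1/\chi$ and so preserves Eq.~(\ref{local}). At $\chi=0$ the
zeros of $G$ are the negatives of the nonzero Laplacian eigenvalues.
For every $\chi$, zeros with ${\rm Re}\,s\ge0$ satisfy
$|s|\le2\max_j\sigma_j$, and $G(0)\ne0$ by Eq.~(\ref{G0}). By
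continuity of the zeros and complex conjugation, it suffices to show
that Eq.~(\ref{local}) excludes $M(i\omega)v=0$ with $\omega>0$ and
$v\ne0$.

Suppose that such a $v$ exists, so that
\[
Y_j\equiv\sum_lC_{jl}e^{-i\omega\tau^{\rm tr}_{jl}}v_l
=\left(\sigma_j+i\omega e^{i\omega\tau^{\rm o}_j}\right)v_j .
\]
The Cauchy--Schwarz inequality gives
$|Y_j|^2\le\sigma_j\sum_lC_{jl}|v_l|^2$. By the symmetry of $C$,
$\sum_j|Y_j|^2/\sigma_j\le\sum_j\sigma_j|v_j|^2$, that is,
\[
\sum_j|v_j|^2\left(\omega/\sigma_j-2\sin\omega\tau^{\rm o}_j\right)\le0 .
\]
Define
\[
\delta=\frac{\omega\bar\tau}{2},\qquad
x_j=\omega\tau^{\rm o}_j+\delta,\qquad
H(x)=\frac{2x}{\pi}\cos\frac{\pi\delta}{2x}.
\]
Equation~(\ref{local}) states that $\omega/\sigma_j>2H(x_j)$. Therefore
\begin{equation}
\sum_j|v_j|^2\left[H(x_j)-\sin(x_j-\delta)\right]<0 .
\label{first}
\end{equation}

First let $\delta\ge\pi/2$. For $x>\delta$ put $t=x-\delta$ and
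$b=\pi/(2x)\le1$. Then $H=\sin(bt)/b$ with $bt\le\pi/2$. If
$t\le\pi/2$, concavity of the sine gives $H\ge\sin t$. If $t>\pi/2$,
then $H\ge2t/\pi>1$. Every bracket in Eq.~(\ref{first}) is thus
nonnegative, a contradiction.

Now let $\delta<\pi/2$. The angles
$\theta_{jl}=\delta-\omega\tau^{\rm tr}_{jl}$ lie in
$[-\delta,\delta]$. The link between $j$ and $l$ contributes to
${\rm Im}\,(e^{i\delta}\sum_jv_j^*Y_j)$ the amount
\[
C_{jl}\,{\rm Im}\left[(e^{i\theta_{jl}}-e^{-i\theta_{lj}})v_j^*v_l\right]
\le C_{jl}\left(|v_j|^2+|v_l|^2\right)\sin\delta .
\]
The total is at most $\sin\delta\sum_j\sigma_j|v_j|^2$. It also equals
$\sum_j|v_j|^2(\sigma_j\sin\delta+\omega\cos x_j)$, so
\begin{equation}
\sum_j|v_j|^2\cos x_j\le0 .
\label{second}
\end{equation}
Set
\[
\zeta=\frac2\pi\left[\cos\delta-\Big(\frac\pi2-\delta\Big)\sin\delta\right],
\qquad Q(x)=H(x)-\sin(x-\delta)+\zeta\cos x .
\]
Since $\tan(\pi/2-\delta)\ge\pi/2-\delta$, we have
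$0\le\zeta\le2/\pi$. Equations~(\ref{first}) and (\ref{second}) then
give $\sum_j|v_j|^2Q(x_j)<0$. We reach a contradiction by showing that
$Q(x)\ge0$ for all $x>\delta$.

Direct differentiation gives $Q(\pi/2)=Q'(\pi/2)=0$ and
\[
Q''+Q=H(x)\left(1-x_*^4/x^4\right),\qquad
x_*=\sqrt{\pi\delta/2}\in[\delta,\pi/2),
\]
where $H\ge0$ for $x\ge\delta$. For $x_*\le x\le3\pi/2$ it follows that
\[
Q(x)=\int_{\pi/2}^x\sin(x-t)\,[Q''(t)+Q(t)]\,dt\ge0 .
\]
For $x\ge3\pi/2$ we have $H\ge3\cos(\pi/6)>1+\zeta$, so $Q>0$. On the
remaining interval $[\delta,x_*]$, which is needed only if $\delta>0$,
\[
\left[\cos^2x\,(Q/\cos x)'\right]'=(Q''+Q)\cos x\le0 .
\]
Hence $Q/\cos x$ is a concave function of $\tan x$ there. It equals
$\zeta\ge0$ at $x=\delta$ and is nonnegative at $x_*$, so it is
nonnegative in between. This completes the proof.

\section{The Sampling Identity}
\label{app:sampling}

Equation~(\ref{sampling}) is a case of the Parseval formula of
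Refs.~\cite{deBranges,Clark}; we prove it for completeness. Stability
and the behavior of $g$ at infinity give $g(0)>0$ and
$|g(s)|\ge K'(1+|s|)^n$ in ${\rm Re}\,s\ge0$, for some $K'>0$. By
Eq.~(\ref{growth}), the function $e^{-Ls}g(-s)/g(s)$ is analytic and
bounded in this half-plane, and it has modulus one on the imaginary
axis. The Phragm\'en--Lindel\"of principle bounds its modulus by one.
The inward normal derivative of the logarithm of its modulus is
therefore nonpositive on the axis:
\[
-L-2\,{\rm Re}\,\frac{g'(i\omega)}{g(i\omega)}\le0 .
\]
Since $\phi'=m+{\rm Re}\,(g'/g)$, we obtain $\phi'\ge m-L/2$. Moreover,
$\phi(\omega)-m\omega$ is bounded, because
$g(i\omega)/(i\omega)^n\to1$.

Define
\[
\Theta(s)=e^{-2ms}\frac{g(-s)}{g(s)},\qquad
W(s)=\frac{p(s)p(-s)}{g(s)g(-s)} .
\]
Then $\Theta(i\omega)=e^{-2i\phi(\omega)}$ and $W(i\omega)=|p/g|^2$.
For every integer $j\ge1$, the function
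\[
W\Theta^j=\frac{p(s)p(-s)e^{-2ms}}{g(s)^2}\,\Theta^{j-1}
\]
is analytic and ${\cal O}(|s|^{-2})$ in the right half-plane. Closing
the contour there gives
\begin{equation}
\int_{-\infty}^\infty W(i\omega)\,e^{-2ij\phi(\omega)}\,d\omega=0 .
\label{moments}
\end{equation}
Now consider
\[
\rho(\theta)=\sum_{\omega:\ \phi(\omega)\in\theta+\pi\mathbb Z}
\frac{W(i\omega)}{\phi'(\omega)} .
\]
The $k$th term is ${\cal O}(k^{-2})$ uniformly for $0\le\theta\le\pi$,
so $\rho$ is real, continuous, and $\pi$-periodic. After the change of
variable $\omega\to\phi$, Eq.~(\ref{moments}) says that all nonconstant
Fourier coefficients of $\rho$ vanish. Hence
$\rho(0)=\pi^{-1}\int W(i\omega)\,d\omega$, which is the first equality
in Eq.~(\ref{sampling}).

At $\omega_k$ we have $R=(-1)^k|g|$ and $\phi'=S'/R$, which gives the
second equality and the stated signs. For $p=1$ and $|t|\le2m$, the
same argument applies to $W(s)\cosh st$, because $e^{-2ms}\cosh st$ is
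bounded in the right half-plane.

\section{Dependence of the Two-Node Fluctuations on the Delays}
\label{app:delays}

Let $\epsilon=\tO/T\in(0,1/2]$, and define
\[
b_k=\frac{2\sin[(2k+1)\pi\epsilon]}{(2k+1)\pi},\qquad
F_n(z)=\frac{8}{\pi^2}\sum_{k\ge0}
\frac{b_k^n\cos[(2k+1)\pi z]}{(2k+1)^2}.
\]
Since $\lambda T|b_k|\le\lambda Tb_0=\lambda/\lc<1$, we may expand
Eq.~(\ref{exact}) as
\begin{equation}
\langle u^2(\infty)\rangle=\frac D\lambda
+D\sum_{n\ge0}\lambda^nT^{n+1}a_n(\epsilon),\qquad a_n=F_n(0).
\label{power}
\end{equation}
The function $F_0$ is the triangular wave equal to $1-2|z|$ on
$[-1,1]$, and
\[
F_n(z)=\int_{z-\epsilon}^{z+\epsilon}F_{n-1}(y)\,dy .
\]
Each $F_n$ is even and has period two. By induction it is nonincreasing
on $[0,1]$. Indeed, $F_n'(z)=F_{n-1}(z+\epsilon)-F_{n-1}(z-\epsilon)$,
and for $0\le z\le1$ the point $z+\epsilon$ is at least as far from
$2\mathbb Z$ as $z-\epsilon$ is. As $F_n(1/2)=0$, it follows that
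$F_n\ge0$ on $[0,1/2]$.

Differentiating the Fourier series gives
$a_n'(\epsilon)=2nF_{n-1}(\epsilon)$, while
$a_n=2\int_0^\epsilon F_{n-1}(y)\,dy$. Therefore
\begin{equation}
0\le\epsilon a_n'\le na_n,\qquad 0\le a_n\le(2\epsilon)^n,\qquad
a_0=1,\qquad a_1=2\epsilon(1-\epsilon).
\label{coefficients}
\end{equation}
Together with $(\lambda T)^na_n\le(\lambda/\lc)^n$, these bounds
justify differentiating Eq.~(\ref{power}) term by term.

At fixed $\tO$,
\[
\frac{\partial}{\partial\tT}\left[T^{n+1}a_n\right]
=T^n\left[(n+1)a_n-\epsilon a_n'\right]\ge0 ,
\]
and the $n=0$ term equals one. At fixed $\tT$, the derivative with
respect to $\tO$ is twice this quantity plus $T^na_n'\ge0$. This proves
Eq.~(\ref{dominance}).

At the optimal coupling,
$\lambda^{-2}=\sum_{n\ge1}n\lambda^{n-1}T^{n+1}a_n$. The right-hand
side is at least $T^2a_1=2\tO\tau$, which gives the upper bound in
Eq.~(\ref{optimum}). If $2\lambda\tO<1$, Eq.~(\ref{coefficients}) shows
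that it is at most $2\tO T/(1-2\lambda\tO)^2$, which gives the lower
bound. If $2\lambda\tO\ge1$, the lower bound holds trivially.

\end{document}
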